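# A Pfaffian Matrix-Tree Theorem in All Genera, and Its Signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masbaum and Vaintrob showed that a Pfaffian lists, with signs, the spanning trees of a three-graph. We prove that their identity is the lowest order term of one that lists all quasi-trees, the sub-three-graphs whose ribbon surface has one boundary component and arbitrary genus. The new signs involve a spin parity. We then show that the signs are unavoidable, under standard complexity assumptions. It is coNP-complete to decide whether the edges can be oriented so that all spanning trees have the same sign, which answers a question of Goodall and de Mier. Counting spanning trees is ⊕P-hard modulo 4, and is #P-hard for planar three-graphs.

**Contents**

1. Introduction
2. Ribbon graphs, spin parity, and Pfaffian orientations
3. Ordered three-graphs
4. Pfaffians and the Clifford algebra
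5. The Pfaffian Matrix-Tree Theorem in all genera
6. Properties of the signs

## 1. Introduction

Kirchhoff's Matrix-Tree Theorem writes the generating function of the spanning trees of a graph as a determinant. Masbaum and Vaintrob [MV] found its counterpart for *3-graphs*, whose edges have three vertices. We recall it in terms of permutations.

Let $G$ have vertices $1,\dots,m$, where $m=2n+1$, and edges $e=1,\dots,N$. Orient each edge by a 3-cycle $\sigma_e$ of its vertices. Let $P_e$ be the permutation matrix of $\sigma_e$, and let $y_e$ be a variable. For a set $S$ of edges, let $\sigma_S$ and $y_S$ be the products of the $\sigma_e$ and of the $y_e$ over $S$, taken in increasing order of $e$.

A set $T$ of $n$ edges is a spanning tree exactly when $\sigma_T$ is an $m$-cycle $(a_1\dots a_m)$. Its sign $\varepsilon(T)$ is the sign of the permutation $i\mapsto a_i$. The Pfaffian Matrix-Tree Theorem states that

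$$\sum_T\varepsilon(T)\,y_T=(-1)^{p-1}\operatorname{Pf}\Lambda^{(p)},\qquad \Lambda=\sum_e y_e\,(P_e-P_e^{-1}),\tag{1}$$

where the superscript $(p)$ removes the $p$th row and column.

For example, the 3-graph with edges $(123),(124),(125)$ has no spanning tree, and both sides of (1) vanish. Yet the product of its three edges is the 5-cycle $(14235)$. In general we call $S$ a *quasi-tree* if $\sigma_S$ is an $m$-cycle, whatever the size of $S$. Its *genus* is $|S|-n$.

Our first result extends (1) to every genus, with a matrix of the same size and shape. Put

$$R=R_1R_2\cdots R_N,\qquad R_e=(I-y_eP_e^{-1})(I-y_eP_e)^{-1},\tag{2}$$

and

$$\widehat\Lambda=2(I+R)^{-1}(R-I),\qquad D^2=\det\frac{I+R}{2}\,\prod_e(1+y_e+y_e^2),\tag{3}$$

where $D$ is the power series with constant term 1. Like $\Lambda$, the matrix $\widehat\Lambda$ is skew-symmetric with zero row sums. Its linear part is $\Lambda$. We prove that

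$$\sum_{S\text{ quasi-tree}}\varepsilon(S)\,s(S)\,y_S=(-1)^{p-1}D\,\operatorname{Pf}\widehat\Lambda^{(p)}.\tag{4}$$

Here $\varepsilon(S)$ is defined as for trees, and $s(S)=\pm1$ is a *spin parity*, equal to $1$ on trees. The terms of degree $n$ in (4) form the identity (1). In the example, both sides of (4) equal $-y_1y_2y_3$.

One would most like a version without signs. Exact counting is #P-hard in general [CMSS], but that leaves three possibilities, all of which are realized for perfect matchings. One could recognize efficiently when a change of orientations removes the signs. One could remove them modulo higher powers of 2. Or one could remove them for planar 3-graphs. Our second result rules out all three, under standard complexity assumptions. It follows that, unless NP = RP, the number of spanning trees of $k$-uniform hypergraphs can be computed modulo $q$ in polynomial time only in the cases covered by Kirchhoff's theorem and by (1).

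Section 2 describes earlier work. Section 3 defines the signs, and Section 4 collects what we need about Pfaffians. Identity (4) is proved in Section 5, and the hardness results in Section 6.

## 2. Ribbon graphs, spin parity, and Pfaffian orientations

This section places the results in context. The proofs can be read without it.

Hirschman and Reiner [HR] proved (1) by a sign-reversing involution. Abdesselam [A] proved it with Grassmann variables and extended it to a hyperpfaffian formula for cacti. Other extensions and interpretations appear in [dT], [BPT] and [MO]. These works treat trees and related forests, rather than surfaces of positive genus.

For ordinary ribbon graphs, quasi-trees are listed by a determinant. This goes back to Bouchet [B]; see also [MMN]. Combining that theory with the Pfaffians used for delta-matroid parity [GIM] gives a large Pfaffian with the same monomials as (4), but with unidentified signs. What (4) adds is the rule for the signs and the $m\times m$ deformation of $\Lambda$.

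Our proof replaces Abdesselam's Grassmann algebra by a Clifford algebra, in which 3-cycles lift to the double cover of the alternating group. Lemma 4.1 is the classical description of such lifts by Cayley transforms; see [Me]. Up to a factor depending only on $m$ and $|S|$, the sign $s(S)$ is the lifting invariant of Fried and Serre [F, S], which Serre related to the parity of a theta characteristic.

Caracciolo, Masbaum, Sokal and Sportiello [CMSS] asked for an analogue of Kasteleyn's orientations of planar graphs. Goodall and de Mier [GM] called an orientation of the edges *3-Pfaffian* if all spanning trees have the same sign. They proved that the existence of such an orientation is in coNP. They left open whether it can be decided in polynomial time, and whether it is equivalent to testing a given orientation. We show that both problems are coNP-complete. The table compares our results with what is known for perfect matchings.

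| | Perfect matchings of graphs | Spanning trees of 3-graphs |
|---|---|---|
| Counting modulo 2 | polynomial | polynomial, by (1) |
| Counting modulo 4 | polynomial [HN] | ⊕P-hard (Theorem 6.4) |
| Existence of a Pfaffian orientation | in coRP [PS] | coNP-complete (Theorem 6.3) |
| Counting, planar case | polynomial (Kasteleyn) | #P-hard (Theorem 6.6) |

Three ideas in Section 6 are borrowed. Signs detect linkages as in Chaiken's all minors theorem [C]. The switch in §6.3 is a reduced form of that of Fortune, Hopcroft and Wyllie [FHW]. The planar tile in §6.5 realizes a linear relation among partitions of four points that appears in [CSS].

## 3. Ordered three-graphs

### 3.1. Basic definitions

An *ordered 3-graph* on $V=\{1,\dots,m\}$ is a sequence $\sigma_1,\dots,\sigma_N$ of 3-cycles, with repetitions allowed. In Sections 3–5, $m=2n+1$. Permutations are composed from left to right, and $P_e$ acts on row vectors, so $(P_e)_{ab}=1$ when $\sigma_e(a)=b$.

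The *incidence graph* of a set $S$ of edges joins each $e\in S$ to its three vertices. We call $S$ a *spanning tree* if this graph, on $V\cup S$, is a tree.

### 3.2. Quasi-trees

Thicken the incidence graph of $S$ to an oriented surface, using the order of the edges around each vertex and the cycle $\sigma_e$ around each edge. The boundary components correspond to the cycles of $\sigma_S$, and the Euler characteristic is $m-2|S|$.

**Definition 3.1.** The set $S$ is a *quasi-tree* if $\sigma_S$ is an $m$-cycle $(a_1\dots a_m)$. Its *genus* is $|S|-n$, and $\varepsilon(S)$ is the sign of the permutation $i\mapsto a_i$.

Since $m$ is odd, $\varepsilon(S)$ does not depend on the choice of $a_1$. The quasi-trees of genus zero are the spanning trees, and their signs do not depend on the order of the edges [MV, §3].

### 3.3. Spin parity

A *selection* in $S$ chooses, for each $e\in S$, either nothing or one of the three two-letter words $a\,\sigma_e(a)$ with $a$ a vertex of $e$. Concatenating the choices in the order of the edges gives a word $w$. The selection is *closed* if each letter occurs in $w$ an even number of times. Closed selections correspond to the cycles modulo 2 of the incidence graph. Set

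$$\gamma(S)=\sum_{\text{closed selections}}(-1)^{\operatorname{inv}(w)},$$

where $\operatorname{inv}(w)$ counts the pairs of positions $i<j$ with $w_i>w_j$.

We show in Proposition 5.1 that $\gamma(S)=\pm2^g$ for a quasi-tree of genus $g$.

**Definition 3.2.** The *spin parity* $s(S)$ of a quasi-tree is the sign of $\gamma(S)$. The *quasi-tree generating function* is

$$Q_G=\sum_{S\text{ quasi-tree}}\varepsilon(S)\,s(S)\,y_S .$$

A tree has only the empty closed selection, so its spin parity is $1$. Both values occur in genus one. For $(123),(124),(125)$, the nonempty closed selections give the word $1212$ three times, so $\gamma=-2$. For $(214),(123),(235)$, whose product is $(14523)$, they give $2112$, $2323$ and $213123$, so $\gamma=2$.

## 4. Pfaffians and the Clifford algebra

Coefficients in this section are real numbers or real formal power series. Let $\mathrm{Cl}$ be the algebra generated by $\theta_1,\dots,\theta_m$ with

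$$\theta_a\theta_b+\theta_b\theta_a=\delta_{ab}.$$

We identify a row vector $v$ with $\sum v_a\theta_a$. The increasing products $\theta_J$, for $J\subset V$, form a basis, which identifies $\mathrm{Cl}$ with the exterior algebra as a module. Write $F=\sum F_J\theta_J$, and let $\iota_v$ denote contraction with $v$. For even $F$,

$$vF=v\wedge F+\tfrac12\iota_vF,\qquad Fv=v\wedge F-\tfrac12\iota_vF.\tag{5}$$

Let $F^t$ be obtained by reversing all products. The scalar part of $FF^t$ is $\sum_J2^{-|J|}F_J^2$.

We say that an even element $F$ *lifts* an orthogonal matrix $R$ if $vF=F\,(vR)$ for every $v$. If $F$ lifts $R$ and $F'$ lifts $R'$, then $FF'$ lifts $RR'$.

**Lemma 4.1.** *Let $R$ be orthogonal with $I+R$ invertible, and let $C$ be the skew-symmetric matrix $2(I+R)^{-1}(R-I)$. An even element $F$ lifts $R$ if and only if*

$$F_J=F_\emptyset\operatorname{Pf}C_J\quad\text{for every }J\text{ of even size},\tag{6}$$

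*where $C_J$ is the principal submatrix on $J$. In that case,*

$$F_\emptyset^2=(FF^t)_\emptyset\,\det\frac{I+R}{2}.\tag{7}$$

*Proof.* Substitute $x=v(I+R)/2$ and use (5). The lifting condition becomes

$$\iota_xF=(xC)\wedge F\quad\text{for all }x.$$

Take $x=\theta_a$ with $a=\min J$, and compare coefficients of $\theta_{J-a}$. This expresses $F_J$ through the $F_{J-a-b}$ by the row expansion of a Pfaffian, so (6) follows by induction.

Conversely, (6) says that $F$ is $F_\emptyset$ times the exterior exponential of $\alpha=\sum_{a<b}C_{ab}\,\theta_a\wedge\theta_b$. This element satisfies the condition, because $\iota_x\alpha=xC$.

Finally,

$$(FF^t)_\emptyset=F_\emptyset^2\sum_J\det(C_J/2)=F_\emptyset^2\det(I+C/2).$$

We have $I+C/2=2(I+R)^{-1}R$. Also $\det R=1$, because $I+R=R(I+R)^T$ is invertible. This gives (7). ∎

For an edge with $\sigma_e=(ijk)$, define

$$\omega_e=\theta_i\theta_j+\theta_j\theta_k+\theta_k\theta_i,\qquad \rho_e=\tfrac12+\omega_e=(\theta_i-\theta_j)(\theta_i-\theta_k).$$

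The three terms of $\omega_e$ anticommute, so $\omega_e^2=-3/4$. Also $\omega_e^t=-\omega_e$. Hence

$$\rho_e\rho_e^t=1,\qquad (1+y_e\rho_e)(1+y_e\rho_e)^t=1+y_e+y_e^2.\tag{8}$$

**Lemma 4.2.** *The element $\rho_e$ lifts $P_e$, and $1+y_e\rho_e$ lifts the matrix $R_e$ of (2).*

*Proof.* We drop the index $e$. The matrix $R$ is orthogonal, because $P$ is orthogonal and the two factors in (2) commute.

The matrix of the 2-form $\omega$ is $A=P-P^{-1}$, which has rank two. By Lemma 4.1, an element $\alpha+\beta\omega$ with $\alpha$ invertible therefore lifts the orthogonal matrix for which $C=(\beta/\alpha)A$.

From $P^3=I$ we get $(I+P)A=P-I$. So $P$ has $C=2A$, and it is lifted by $\frac12+\omega$.

For $R$, using $P+P^{-1}=-I$ on the image of $A$, we find

$$C=2y\,(2I-yP-yP^{-1})^{-1}A=\frac{y}{1+y/2}\,A.$$

So $R$ is lifted by $(1+y/2)+y\omega=1+y\rho$. ∎

## 5. The Pfaffian Matrix-Tree Theorem in all genera

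Let $\rho_S$ be the product of the $\rho_e$ over $S$, in increasing order. We first identify its coefficients of degree $m-1$.

**Proposition 5.1.** *For every $p\in V$,*

$$(-1)^{p-1}(\rho_S)_{V-p}=\begin{cases}\varepsilon(S)\,s(S)&\text{if $S$ is a quasi-tree,}\\0&\text{otherwise.}\end{cases}$$

*Moreover, $\gamma(S)=\pm2^g$ for a quasi-tree of genus $g$.*

*Proof.* By Lemma 4.2, $\rho_S$ lifts the permutation matrix $P_S$ of $\sigma_S$. If $vP_S=v$, then $v$ commutes with $\rho_S$, and (5) gives $\iota_v\rho_S=0$.

If $\sigma_S$ has at least two cycles, there are two independent such vectors $v$. But a nonzero form of degree $m-1$ in $m$ variables is annihilated by only a line of vectors. So the part of $\rho_S$ of degree $m-1$ vanishes.

Now let $\sigma_S=(a_1\dots a_m)$, with $a_1=p$. This cycle is also the product of the 3-cycles $(a_1a_{2k}a_{2k+1})$, for $k=1,\dots,n$. Let $\tau$ be the product of their lifts.

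The generators $\theta_{a_{2k}}$ and $\theta_{a_{2k+1}}$ occur only in the $k$th factor of $\tau$, and each nonconstant term of that factor contains at least one of them. Thus only the constant terms contribute to $\tau_\emptyset$, and only the terms $\theta_{a_{2k}}\theta_{a_{2k+1}}$ contribute to $\tau_{V-p}$. This gives

$$\tau_\emptyset=2^{-n},\qquad (-1)^{p-1}\tau_{V-p}=\varepsilon(S).$$

Since $m$ is odd, $I+P_S$ is invertible. By Lemma 4.1, $\rho_S=c\,\tau$ for a scalar $c$, and (8) shows that $c=\pm1$.

To find $c$, put $\eta_a=\sqrt2\,\theta_a$. These elements anticommute and have square 1, and

$$\rho_e=\tfrac12\Bigl(1+\sum_{a\in e}\eta_a\eta_{\sigma_e(a)}\Bigr).$$

The terms in the expansion of $\rho_S$ are therefore indexed by selections. A term is a scalar exactly when the selection is closed, and it then equals $2^{-|S|}(-1)^{\operatorname{inv}(w)}$. Comparing scalar parts gives $2^{-|S|}\gamma(S)=2^{-n}c$. Hence $\gamma(S)=2^gc$ and $c=s(S)$. ∎

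**Theorem 5.2.** *Let $G$ be an ordered 3-graph with an odd number of vertices, and define $\widehat\Lambda$ and $D$ by (2) and (3). Then, for every vertex $p$,*

$$Q_G=(-1)^{p-1}D\,\operatorname{Pf}\widehat\Lambda^{(p)}.$$

*Proof.* Consider

$$F=(1+y_1\rho_1)\cdots(1+y_N\rho_N)=\sum_Sy_S\,\rho_S.$$

By Proposition 5.1, $Q_G=(-1)^{p-1}F_{V-p}$.

By Lemma 4.2, $F$ lifts $R$. The matrix $I+R$ is invertible because its constant term is $2I$. So Lemma 4.1 gives $F_{V-p}=F_\emptyset\operatorname{Pf}\widehat\Lambda^{(p)}$.

Equations (7) and (8) give $F_\emptyset^2=D^2$. Both $F_\emptyset$ and $D$ have constant term 1, so they are equal. ∎

Since $R_e=I+y_e(P_e-P_e^{-1})+O(y_e^2)$, the matrix $\widehat\Lambda$ equals $\Lambda$ plus terms of degree at least two. Taking terms of degree $n$ in Theorem 5.2 therefore recovers (1).

The square root $D$ can be avoided in two ways.

**Corollary 5.3.** $\displaystyle Q_G^2=\det\bigl((R-I)^{(p)}\bigr)\prod_e(1+y_e+y_e^2).$

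*Proof.* Let $W$ be the space of vectors with coordinate sum zero. A matrix $M$ with zero row and column sums satisfies $\det M^{(p)}=\det(M|_W)/m$.

The orthogonal matrix $R$ fixes $(1,\dots,1)$, so this formula applies to $R-I$ and to $\widehat\Lambda$. For the same reason, $(I+R)/2$ has the same determinant on $W$ as on the whole space. Hence

$$\det\frac{I+R}2\cdot\det\widehat\Lambda^{(p)}=\det\bigl((R-I)^{(p)}\bigr).$$

Now square the identity of Theorem 5.2. ∎

**Corollary 5.4.** *For $\sigma_e=(ijk)$, put $v_{2e-1}=\theta_i-\theta_j$ and $v_{2e}=\theta_i-\theta_k$. Continue this list with the vectors $2\theta_a$, for $a\ne p$, in decreasing order of $a$. Let $M$ be the skew-symmetric matrix with $M_{st}=\frac12\langle v_s,v_t\rangle$ for $s<t$, except that $1/y_e$ is added in position $(2e-1,2e)$. Then*

$$Q_G=(-1)^{p-1}y_1\cdots y_N\operatorname{Pf}M.$$

*Proof.* Multiplying $\rho_S$ on the right by the last $m-1$ vectors gives an element with scalar part $(\rho_S)_{V-p}$. By Wick's formula, the scalar part of a product of vectors is the Pfaffian of their halved inner products.

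This Pfaffian is the coefficient of $\prod_{e\notin S}y_e^{-1}$ in $\operatorname{Pf}M$. No sign arises, because the deleted indices come in consecutive pairs. Sum over $S$ and apply Proposition 5.1. ∎

**Remark 5.5.** The theorem also covers cyclic orders at the vertices that do not come from one ordering of the edges. Take the half-edges as the points to be permuted, adding a dummy half-edge at each vertex of even degree. The rotation about the vertices then has only cycles of odd length, so it is a product of 3-cycles forming a forest. List these first, followed by the 3-cycles of the edges. The coefficient of the product of all variables of the first kind lists, with signs, the quasi-trees of the given ribbon 3-graph.

## 6. Properties of the signs

From now on we consider only spanning trees. Any statement that counting them is hard applies to quasi-trees counted by genus as well.

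For a tree $T$, the part of $\rho_T$ of degree $2n$ is $\bigwedge_{e\in T}\omega_e$. So Proposition 5.1 gives

$$\varepsilon(T)=(-1)^{p-1}\Bigl(\bigwedge_{e\in T}\omega_e\Bigr)_{V-p}.\tag{9}$$

In particular, reversing an edge changes the signs of exactly those trees that contain it.

### 6.1. Ties

A *tie* between vertices $a$ and $b$ is an edge $\{a,b,z\}$, where $z$ lies in no other edge. A tie belongs to every spanning tree. Contracting it identifies $a$ with $b$, and preserves the trees and their signs up to one common sign [MV, §6.2].

Call a 3-graph *restricted* if it satisfies three conditions: its vertex degrees are at most three; two edges share at most one vertex; and its vertices can be 3-colored so that each edge has one vertex of each color.

**Lemma 6.1.** *Every 3-graph is obtained, by contracting ties, from a restricted 3-graph that can be constructed in polynomial time.*

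*Proof.* Replace each vertex of degree $d$ by a path of ties through $3d+1$ vertices, colored $1,2,3,1,\dots$ in order. Give the private vertex of each tie the remaining color. Attach each original edge to three previously unused path vertices of different colors, one on each of the appropriate paths. ∎

### 6.2. Branchings

Let $\Delta$ be a simple directed graph on $U\cup\{t_0,t_1,t_2\}$, with two distinct specified vertices $s_1,s_2\in U$. Assume that:

- the *roots* $t_0,t_1,t_2$ have no outgoing arcs;
- every $u\in U$ has an arc to $t_0$;
- the arcs $s_1\to t_1$ and $s_2\to t_2$ are present.

A *branching* chooses one outgoing arc $u\to v(u)$ at each $u\in U$, without creating a cycle. Each $u$ then leads to a root $r(u)$. The branching is *parallel* if $(r(s_1),r(s_2))=(t_1,t_2)$, and *crossed* if $(r(s_1),r(s_2))=(t_2,t_1)$.

Define a 3-graph $G(\Delta)$ by adding a new vertex $u'$ for each $u\in U$. Its oriented edges are $(u\,u'\,v)$ for each arc $u\to v$, together with

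$$f=(t_0\,t_1\,t_2)\qquad\text{and}\qquad f'=(t_0\,s_1\,s_2).$$

**Proposition 6.2.** *The spanning trees of $G(\Delta)$ consist of $f$ with any branching, and of $f'$ with a parallel or crossed branching. Those consisting of $f'$ and a crossed branching have one sign, and all the others have the opposite sign. Moreover, $G(\Delta)$ has a 3-Pfaffian orientation if and only if there is no crossed branching.*

*Proof.* A spanning tree has $|U|+1$ edges. It contains exactly one edge through each $u'$, since two such edges share two vertices. So it also contains exactly one of $f$ and $f'$.

The edges of the first kind form a forest exactly when their arcs form a branching. This forest has one component for each root, and the last edge must join the three components. This proves the first assertion.

Apply (9) with $p=t_0$, so that we may set $\theta_{t_0}=0$. Only one factor contains $\theta_{u'}$, and that factor may therefore be replaced by $(\theta_u-\theta_{v(u)})\wedge\theta_{u'}$. The last factor is $\theta_{t_1}\wedge\theta_{t_2}$ or $\theta_{s_1}\wedge\theta_{s_2}$.

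In the presence of the factors $\theta_u-\theta_{v(u)}$, we may replace $\theta_{s_i}$ by $\theta_{r(s_i)}$. The last factor becomes $\pm\theta_{t_1}\wedge\theta_{t_2}$, with a minus sign exactly for $f'$ and a crossed branching. Working outward from the roots, we may then replace each $\theta_u-\theta_{v(u)}$ by $\theta_u$. The resulting product depends on the tree only through that sign. This proves the second assertion. In particular, the given orientation is 3-Pfaffian when there is no crossed branching.

Conversely, suppose that reversing some set of edges produces a 3-Pfaffian orientation. Let $B_0$ be the branching in which every vertex points to $t_0$. Changing the arc at $u$ to any $u\to v$ gives another branching. With $f$, these two branchings give trees of the same original sign. So the edges of $u\to v$ and $u\to t_0$ are both reversed or both unchanged.

It follows that the reversal multiplies the signs of all trees containing $f'$ by one common factor. A parallel branching exists, by the arcs $s_i\to t_i$. Hence no crossed branching exists. ∎

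### 6.3. Switches

Let $\Phi$ be a formula in conjunctive normal form, with nonempty clauses and with literal occurrences $o=1,\dots,\ell$. We construct a directed graph $\Delta_\Phi$ as in §6.2.

Begin with an acyclic graph $H$ made of stages in series. Each stage consists of parallel routes, and each route is a directed path with at least one interior vertex. A variable has a stage with two routes, one for each truth value. A clause has a stage with one route for each of its occurrences. A path through $H$ thus chooses an assignment, and one occurrence in each clause.

For each occurrence $o$, mark two arcs. The arc $c_0\to d_0$ lies on the route that makes its literal false. The arc $c_1\to d_1$ lies on its own route in the clause stage. Make the routes long enough that all marked arcs are vertex-disjoint and have interior endpoints.

Add vertices $a_0,\dots,a_\ell$ and $b_0,\dots,b_\ell$. For each $o$, add two more vertices $x_0,x_1$ and the arcs

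$$a_o\to d_i\to x_i\to a_{o-1},\qquad b_{o-1}\to x_{1-i}\to c_i\to b_o\qquad(i=0,1).\tag{10}$$

Here $c_i,d_i,x_i$ all belong to the occurrence $o$.

Put $s_1=a_\ell$ and $s_2=b_0$. Add the roots, and arcs from $a_0$ to $t_2$, from $b_\ell$ to the source of $H$, and from the sink of $H$ to $t_1$. Add the arcs required in §6.2. Finally, add a vertex $u_0$ whose only outgoing arc leads to $t_0$, and an arc to $u_0$ from each non-root vertex of even out-degree. Every non-root vertex now has odd out-degree.

Call a pair of vertex-disjoint paths $L_1$ from $s_1$ to $t_2$ and $L_2$ from $s_2$ to $t_1$ a *linkage*. A linkage cannot use the arcs into $t_0$ or $u_0$, or the arcs $s_i\to t_i$. So $a_0\in L_1$ and $b_0\in L_2$.

Suppose that $a_{o-1}\in L_1$ and $b_{o-1}\in L_2$. Then $L_1$ enters $a_{o-1}$ from some $x_i$, and $L_2$ must leave $b_{o-1}$ for $x_{1-i}$. Disjointness now forces the following steps in turn:

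1. $L_1$ enters $x_i$ from $d_i$, since $b_{o-1}\in L_2$.
2. $L_2$ leaves $x_{1-i}$ for $c_i$, since $a_{o-1}\in L_1$.
3. $L_1$ enters $d_i$ from $a_o$, since $c_i\in L_2$.
4. $L_2$ leaves $c_i$ for $b_o$, since $d_i\in L_1$.

By induction, a linkage follows (10) at each $o$, for one value of $i$, and thereby blocks the marked arc $c_i\to d_i$. After $b_\ell$, the path $L_2$ crosses $H$ and avoids the blocked arcs. Conversely, all such choices give linkages.

A given path through $H$ therefore belongs to

$$\prod_{o=1}^{\ell}(2-k_o)\tag{11}$$

linkages, where $k_o\in\{0,1,2\}$ is the number of marked arcs of $o$ on that path.

### 6.4. Pfaffian orientations and counting modulo 4

**Theorem 6.3.** *It is coNP-complete to decide whether a 3-graph has a 3-Pfaffian orientation, and also to decide whether a given orientation is 3-Pfaffian. Both statements hold for restricted 3-graphs.*

*Proof.* The first problem is in coNP by [GM, Theorem 4.12]. For the second, two trees of opposite signs are a certificate.

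The product (11) is nonzero exactly when every chosen occurrence is true. So $\Delta_\Phi$ has a linkage if and only if $\Phi$ is satisfiable. A crossed branching contains a linkage, and a linkage extends to a crossed branching by sending all other vertices to $t_0$.

By Proposition 6.2, either property holds for $G(\Delta_\Phi)$ exactly when $\Phi$ is unsatisfiable. Lemma 6.1 gives the restricted version. ∎

**Theorem 6.4.** *Computing the number of spanning trees of a 3-graph modulo 4 is ⊕P-hard, even for restricted 3-graphs.*

*Proof.* Let $Z$ be the number of spanning trees of $G(\Delta_\Phi)$, and let $X$ be the number of crossed branchings. By Proposition 6.2, formula (1) at $y_e=1$ gives $\pm(Z-2X)$. The overall sign can be read from the tree formed by $B_0$ and $f$. Thus $Z$ modulo 4 determines $X$ modulo 2 in polynomial time.

A linkage contains all the vertices $a_o$, $b_o$ and $x_i$, so the rest of $\Delta_\Phi$ is acyclic. Its extensions to a branching are obtained by choosing an arbitrary outgoing arc at each remaining non-root vertex. Their number is a product of odd numbers. Hence $X$ has the same parity as the number of linkages.

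The product (11) is odd exactly when every $k_o$ equals 1, that is, when the chosen occurrences are precisely the true ones. So $X$ has the parity of the number of assignments with exactly one true occurrence in each clause.

Such assignments can encode the satisfying inputs of any Boolean circuit bijectively. For a NAND gate with inputs $x,y$ and output $z$, use four new variables and the clauses

$$(w_{00},w_{01},w_{10},w_{11}),\quad(w_{10},w_{11},\neg x),\quad(w_{01},w_{11},\neg y),\quad(w_{11},z).$$

These force $w_{xy}$ to be the only true new variable, and force $z=\neg(x\wedge y)$. Add a one-literal clause for the output of the circuit. Lemma 6.1 again gives the restricted version. ∎

A *$k$-graph* is a hypergraph whose edges have $k$ vertices. Its spanning trees are defined through the incidence graph, as in §3.1.

**Corollary 6.5.** *Assume NP ≠ RP, and fix $k,q\ge2$. The number of spanning trees of a $k$-graph can be computed modulo $q$ in polynomial time if and only if $k=2$ or $(k,q)=(3,2)$.*

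*Proof.* These two cases follow from Kirchhoff's theorem and from (1). In every other case, an algorithm would distinguish formulas with no solution from formulas with exactly one. This implies NP = RP by [VV].

For $k=3$ and $4\mid q$, use the reduction of Theorem 6.4.

The remaining cases come from known reductions. Adding one common vertex to all edges of a $(k-1)$-graph turns its perfect matchings into spanning trees, as observed by Thomassen (see [CMSS]).

If $k=3$ and $q$ has an odd prime factor, use Valiant's reduction to the permanent [V]. Modulo that prime, it multiplies the number of solutions by a power of 4.

If $k\ge4$, use a parsimonious reduction to three-dimensional matching [BDD], and repeat one coordinate $k-4$ more times. ∎

In particular, for $k\ge4$ and under the same assumption, no efficiently constructible Pfaffian over $\mathbb Z$ lists the spanning trees, whatever signs are allowed. Such a formula would give their number modulo 2.

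### 6.5. Planar three-graphs

A 3-graph is *planar* if its incidence graph is planar.

**Theorem 6.6.** *Counting the spanning trees of planar 3-graphs is #P-hard under polynomial-time Turing reductions.*

*Proof.* We reduce from general 3-graphs, for which the problem is #P-hard [CMSS]. Draw the incidence graph with polynomially many simple crossings. Replace its arcs by chains of ties, so that each crossing is between two ties $13$ and $24$. Here $1,2,3,4$ are distinct vertices, in cyclic order on the boundary of a small disc. This does not change the number of spanning trees.

We will replace the two ties by a planar *tile*, a 3-graph with weighted edges that meets the outside only at these four terminals. The weight of a set of edges is the product of their weights.

For the crossing, and for each tile below, a spanning tree restricts to a spanning forest of the tile with two components. Its outside part then joins exactly one pair $\{a,b\}$ of terminals, and the forest in the tile must separate that pair. So the weighted number of spanning trees depends on the tile only through the linear contribution of

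$$\lambda=(\lambda_{12},\lambda_{23},\lambda_{34},\lambda_{41};\lambda_{13},\lambda_{24}),$$

where $\lambda_{ab}$ is the total weight of the two-component spanning forests of the tile that separate $a$ from $b$. The crossing has $\lambda=(1,1,1,1;0,0)$.

Start with the planar tile that has two inner vertices $z,z'$ and the edges

$$\{1,2,z\},\quad\{2,3,z\},\quad\{3,4,z'\},\quad\{4,1,z'\},$$

all of weight 1. A tree uses one edge at $z$ and one at $z'$. The four choices give the partitions $12|34$, $124|3$, $234|1$ and $14|23$. Hence $\lambda=(2,2,2,2;4,2)$.

For adjacent terminals $i$ and $j$, define a *step* from $i$ to $j$ of weight $x$ as follows. Rename the terminal $i$ as an inner vertex $u$. Add a new terminal $i$ and a new inner vertex $u'$. Then add the edge $\{u,u',i\}$ of weight 1 and the edge $\{u,u',j\}$ of weight $x$. These edges can be drawn in a collar around the disc, so the tile stays planar with its terminals in the same order.

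A tree uses exactly one of the two new edges. The first reproduces the old forests. The second isolates the new terminal $i$, and requires the old forest to separate $u$ from $j$. The step therefore adds $x\lambda_{ij}$ to the three coordinates involving $i$, and leaves the others unchanged.

Take steps from 2 to 1 and from 4 to 3, both of weight $x$. Then take steps from 1 to 2 and from 3 to 4, both of weight $x'$. At $(x,x')=(-\frac12,-2)$, the successive values of $\lambda$ are

$$(1,1,2,2;4,1),\quad(1,1,1,1;4,0),\quad(-1,1,1,-1;2,0),\quad(-1,-1,-1,-1;0,0).$$

The last is the negative of the value for the crossing.

Replace all $c$ crossings by this tile. The weighted number of spanning trees is a polynomial $Z(x,x')$ of degree at most $2c$ in each variable. The value $Z(-\frac12,-2)$ is $(-1)^c$ times the number we want.

A step of weight 1 doubles $\lambda_{ij}$. So $h$ repetitions of it have the same effect as one step of weight $2^h-1$. For $0\le h,h'\le2c$, the value $Z(2^h-1,2^{h'}-1)$ is therefore the number of spanning trees of an unweighted planar 3-graph of polynomial size. These values determine $Z$ by interpolation. ∎

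**Remark 6.7.** These results concern exact counting. Randomized approximation schemes are now known for perfect matchings of general graphs [O1, LM] and for common bases of two matroids [O2, CL]. We have not obtained one for spanning trees of 3-graphs, and nothing above excludes it. We also leave open whether Theorem 6.3 holds for planar 3-graphs.
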